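# A Kernelization Dichotomy for Structural Parameterizations of $\mathcal F$-Free Deletion when $\mathcal F$ Contains a Path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a finite family $\mathcal F$ of connected graphs and a minor-closed class $\mathcal C$. We ask when $\mathcal F$-Minor-Free Deletion has a polynomial kernel parameterized by the size of a modulator to $\mathcal C$. We introduce a *blocking number* $\beta(\mathcal C)$, which generalizes the size of minimal blocking sets for Vertex Cover. For every $\mathcal F$, an infinite blocking number rules out a polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. We prove the converse when $\mathcal F$ contains a path and $\mathcal C$ has bounded bridge-depth. If a smallest member of $\mathcal F$ is a path, the converse holds for all minor-closed $\mathcal C$. This gives a complete dichotomy for an infinite family of problems that includes Vertex Cover, $q$-Path Vertex Cover and Component Order Connectivity. The dichotomy also holds for $\mathcal F$-Subgraph-Free Deletion.

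## 1 Introduction

**Background and motivation.** In $\mathcal F$-Minor-Free Deletion we must delete at most $\ell$ vertices from a graph $G$ so that no member of $\mathcal F$ remains as a minor. A kernel for the parameter $\ell$ says nothing about inputs with large solutions. One therefore also parameterizes by the size of a *modulator*, a set $X$ such that $G-X$ lies in a simple class $\mathcal C$.

Vertex Cover has a polynomial kernel when $\mathcal C$ is the class of forests [14], and every family of connected graphs has one when $\mathcal C$ has bounded treedepth [15]. Donkers and Jansen [9] showed that the result for forests already fails for $\mathcal F=\{P_3\}$. This raises the question of which pairs $(\mathcal F,\mathcal C)$, with $\mathcal C$ minor-closed, admit polynomial kernels.

Two kinds of complete answer are known.

- For Vertex Cover, a polynomial kernel exists exactly when $\mathcal C$ has bounded bridge-depth [5]. Equivalently, the minimal *blocking sets* in $\mathcal C$ have bounded size, where a vertex set is blocking if no minimum solution contains it.
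- For Feedback Vertex Set [7], for biconnected families with a planar member, and for certain further families [4], the criterion is bounded elimination distance to $\mathcal F$-minor-free graphs.

Greilhuber and Sharma [12] showed that Component Order Connectivity obeys neither structural criterion. Ghazy, Greilhuber and Hartmann [11] showed that neither ordinary blocking sets nor their extension by separation requirements give the right criterion for all $\mathcal F$. They asked whether some notion of blocking set does.

**Results.** Our blocking number $\beta$ (Definition 5) considers precisely those requirements that a modulator can impose on many components at once. It measures how many modulator vertices can be needed, together, to exclude all minimum solutions of one component.

**Theorem 1.** *Let $\mathcal F$ be a finite family of connected graphs on at least two vertices that contains a path. Let $\mathcal C$ be a minor-closed class. Suppose that*

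*(a) some member of $\mathcal F$ with the fewest vertices is a path, or*

*(b) $\mathcal C$ has bounded bridge-depth.*

*Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. Then $\mathcal F$-Minor-Free Deletion, parameterized by the size of a modulator to $\mathcal C$, has a polynomial kernel if and only if $\beta(\mathcal C)$ is finite. The same holds for $\mathcal F$-Subgraph-Free Deletion.*

Case (a) classifies all minor-closed parameterizations of the problems named in the abstract. For Component Order Connectivity and classes closed under disjoint union, it confirms a conjecture from [12]. Case (b) covers deletion to every minor-closed class of bounded treedepth that is closed under disjoint union. In particular, it classifies all minor-closed classes of forests for Treedepth-$\eta$ Deletion.

The lower bound needs no path in $\mathcal F$ and no assumption on $\mathcal C$.

**Theorem 2.** *Let $\mathcal F$ be a finite nonempty family of connected graphs on at least two vertices, and let $\beta(\mathcal C)=\infty$. Then $\mathcal F$-Minor-Free Deletion, parameterized by the size of a modulator to $\mathcal C$, has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. The same holds for $\mathcal F$-Subgraph-Free Deletion if $\mathcal F$ contains a bipartite graph.*

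This extends the lower bounds from blocking sets in [11, 13]. We do not settle the classification for all pairs $(\mathcal F,\mathcal C)$. Section 5 says what remains.

Our kernel reduces the number of components by marking, following Jansen and Pieterse [15]. It then enlarges the modulator and recurses, as in [5, 6, 15]. The new part is the treatment of long paths of bridges. On such a path the problem becomes one of hitting intervals, a view also used for caterpillars in [12].

The obstacle is that the modulator may tolerate a component once although it does not tolerate many copies of it. The blocking number says nothing directly about such components. We show that when $\beta$ is finite, only boundedly many *positions* on the path can be needed to exclude all minimum solutions. This lets us exchange a solution, deep inside the path, for one that uses no such component.

**Organization.** Section 2 defines the blocking number. Section 3 proves Theorem 2 and exhibits two classes with infinite blocking number. Section 4 gives the kernel and proves Theorem 1.

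## 2 Preliminaries

Fix a finite nonempty family $\mathcal F$ of connected graphs on at least two vertices, and fix either the minor or the subgraph version of the problem. Let $\mathcal H$ be the class of $\mathcal F$-free graphs. It is closed under subgraphs and disjoint unions. A *solution* of a graph $R$ is a set $S$ with $R-S\in\mathcal H$, and $\mathrm{opt}(R)$ is the least size of a solution.

An instance is a triple $(G,X,\ell)$ with $G-X\in\mathcal C$. It asks whether $\mathrm{opt}(G)\le\ell$, and its parameter is $|X|$. We write $P_q$ for the path on $q$ vertices. A *triangle-path* consists of disjoint triangles $a_ib_ic_i$ and the edges $b_ia_{i+1}$.

**Proposition 3 ([5]).** *The bridge-depth $\mathrm{bd}$ has the following properties.*

1. *It is zero only for the empty graph, and it is the maximum over the components. Every connected graph $R$ has a subtree $T$, all of whose edges are bridges of $R$, with $\mathrm{bd}(R-V(T))<\mathrm{bd}(R)$.*
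2. *A minor-closed class of unbounded bridge-depth contains all triangle-paths.*
3. *Vertex Cover has a polynomial kernel parameterized by a modulator to any minor-closed class of bounded bridge-depth.*

**Proposition 4 ([3, 8]).** *Suppose a polynomial-time algorithm maps any $t$ graphs on $s$ vertices to an instance of a problem $Q$ with parameter $t^{1/\delta}s^{O(1)}$. Suppose this instance is positive exactly when one of the graphs is 3-colorable. Then $Q$ has no kernel of size $O(k^{\delta-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

Let $K$ be a graph, whose vertices we call *labels*. A *$K$-graph* is a graph $R$ disjoint from $K$, together with a set of *links*, which are edges between $R$ and $K$. Subgraphs of $R$ keep their links. Solutions of $R$ and $\mathrm{opt}(R)$ ignore the links.

A family of $K$-graphs is *safe* if adding any finite collection of disjoint copies of its members to $K$, with their links, gives a graph in $\mathcal H$.

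**Definition 5.** A set $Y\subseteq V(K)$ is *critical* for a $K$-graph $R$ if:

1. there is no minimum solution $S$ of $R$ for which $\{R-S\}$ is safe; and
2. there are minimum solutions $S_y$, for $y\in Y$, such that the graphs $R-S_y$, each with its links to $y$ removed, form a safe family.

Let $\beta(R)$ be the supremum of $|Y|$ over all $K$, all choices of links, and all critical sets $Y$. Let $\mathcal C^\circ$ consist of the graphs $R$ such that every disjoint union of copies of $R$ is in $\mathcal C$. Put $\beta(\mathcal C)=\sup_{R\in\mathcal C^\circ}\beta(R)$.

For $K\in\mathcal H$, a *template* is an inclusion-maximal safe family $\mathcal A$ of connected $K$-graphs. Every safe family of connected $K$-graphs extends to a template. By maximality, $\mathcal A$ is closed under taking connected subgraphs and removing links. It also contains every connected graph of $\mathcal H$ that has no links.

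A set $S\subseteq V(R)$ is *good* if every component of $R-S$ belongs to $\mathcal A$. Good sets are solutions, and their restrictions to induced subgraphs are good.

**Lemma 6.** *Suppose a $K$-graph $R$ has no good minimum solution. Then there is a set $Y$ of at most $\beta(R)$ labels such that it still has none after all links to labels outside $Y$ are removed.*

*Proof.* Take an inclusion-minimal such $Y$ and remove the other links. Each minimum solution $S$ leaves a component $D_S\notin\mathcal A$. By maximality of $\mathcal A$, there is a finite collection of copies of members of $\mathcal A$ such that adding it and sufficiently many copies of $D_S$ to $K$ gives a graph outside $\mathcal H$.

Let $K'$ be $K$ together with these collections, for all $S$. Then $Y$ is critical for the $K'$-graph $R$. Condition 1 holds by construction. Condition 2 holds because $Y$ is minimal and $\mathcal A$ is safe. ∎

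Let $r$ be the largest integer with $K_r\in\mathcal H$.

**Lemma 7.** *If $B$ is a minimal blocking set of $R$, then $\beta(R)\ge|B|$. If $\mathcal H$ excludes a star, then $\beta(R)$ is the largest size of a minimal blocking set of $R$.*

*Proof.* Let $K$ have one copy of $K_r$ for each $v\in B$, link $v$ to all vertices of its copy, and take any template. Every good set contains $B$, so no minimum solution is good. The set $Y$ from Lemma 6 must meet the copy of each $v\in B$, since otherwise a minimum solution containing $B\setminus\{v\}$ would become good.

If $\mathcal H$ excludes a star, members of safe families have no links. For a nonempty critical set $Y$, condition 1 then says that the linked vertices form a blocking set. By condition 2, every blocking subset contains, for each $y\in Y$, a vertex linked only to $y$. ∎

## 3 Lower bound

*Proof of Theorem 2.* Choose $h$ with $K_{h,h}\notin\mathcal H$. Let $R\in\mathcal C^\circ$ be a $K$-graph with a critical set $\{y_1,\dots,y_d\}$, where $d\ge3$. Choose $\omega$ so that, for each minimum solution $S$ of $R$, adding $\omega$ copies of $R-S$ to $K$ gives a graph outside $\mathcal H$. Let $\omega'$ be $\omega$ times the number of minimum solutions.

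We are given $t$ graphs on the vertex set $\{1,\dots,s\}$. Put $M=\max(3,\lceil t^{1/(d-2)}\rceil)$. Repeating graphs if necessary, index them as $G_{\mathbf a}$ with $\mathbf a\in\{1,\dots,M\}^{d-2}$. We use index variables $a_1,\dots,a_{d-2}$ with $M$ values each, and color variables $c_1,\dots,c_s$ with three values each.

*The modulator.* For each value of each variable, create an *option*, initially consisting of $p=hM+1$ disjoint copies of $K_r$.

For each pair $u<v$, create a copy $K^{uv}$ of $K$, and associate its labels $y_1,\dots,y_d$ with the variables $a_1,\dots,a_{d-2},c_u,c_v$, in this order. Replace each $y_i$ by one copy for each value of its variable. Put each copy in the corresponding option, and let the copies inherit all adjacencies of $K$.

Finally, join any two options of the same variable completely. The options of one variable have equal size. All vertices created so far form $X$, so $|X|=O(M^2s^3)$.

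*The constraints.* For each $\mathbf a$, each edge $uv$ of $G_{\mathbf a}$ and each color $\gamma$, add $\omega'$ copies of $R$. Link them to $K^{uv}$ as $R$ is linked to $K$, using the copies of $y_1,\dots,y_d$ for the values $(\mathbf a,\gamma,\gamma)$. Then $G-X\in\mathcal C$. The budget $\ell$ pays for all but one option of each variable, and for $\mathrm{opt}(R)$ vertices in each copy of $R$.

*Correctness.* Suppose $G_{\mathbf a}$ has a proper 3-coloring. Keep exactly the options given by $\mathbf a$ and this coloring. For each copy of $R$, the copy of some $y_i$ that it uses has been deleted; in this copy of $R$ we delete $S_{y_i}$. By condition 2, the remaining graph is in $\mathcal H$.

Conversely, consider a solution, and a variable whose options have size $z$. Suppose vertices survive in two of its options. Then each of the $p$ cliques in each of its options loses a vertex, since $K_{r+1}\notin\mathcal H$. Moreover, at most one option keeps $h$ or more vertices. So at most $z-p+hM<z$ vertices survive in these options.

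It follows that a solution of size at most $\ell$ keeps exactly one whole option per variable, deletes nothing else in $X$, and is minimum on each copy of $R$. It thus selects an index $\mathbf a$ and a coloring. Suppose an edge $uv$ of $G_{\mathbf a}$ is monochromatic. Then $\omega$ of the corresponding copies of $R$ have the same solution and are linked to an intact copy of $K$, a contradiction.

By Proposition 4 there is no kernel of size $O(|X|^{(d-2)/2-\varepsilon})$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. As $d$ can be arbitrarily large, the theorem follows. ∎

From now on $\mathcal F$ contains a path, and $P_q$ is the shortest one. Thus $P_{q-1}\in\mathcal H$ and $P_q\notin\mathcal H$.

**Lemma 8.** *If $q\ge3$, then $\beta$ is unbounded on forests.*

*Proof.* Let $n\ge3$. The clause gadget lemma of [9, Section 3], applied to $P_q$, gives a forest $W$ and a set $U$ of $n$ vertices with the following properties.

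- $W$ contains $3n-1$ disjoint copies of $P_q$, and $W-U$ contains $3n-2$.
- Each $u\in U$ lies in a set $X_u$ of size $3n-1$ such that all components of $W-X_u$ are paths on fewer than $q$ vertices, and all vertices of $U\setminus X_u$ are isolated in $W-X_u$.

Put $R=W-U$. Counting gives $\mathrm{opt}(R)=3n-2$ and $X_u\cap U=\{u\}$. In particular, $U$ is independent. The set $N_W(U)$ is blocking in $R$, since a minimum solution containing it would hit every $P_q$ in $W$.

The minimum solution $X_u\setminus\{u\}$ contains $N_W(U\setminus\{u\})$. So every blocking subset of $N_W(U)$ contains, for each $u$, a vertex whose only neighbor in $U$ is $u$. Now apply Lemma 7. ∎

**Lemma 9.** *If no member of $\mathcal F$ has fewer than $q$ vertices, then $\beta$ is unbounded on the minors of triangle-paths.*

*Proof.* Let $N=n(q^2+1)$ and start with the path $1,\dots,N$. Divide it into $n$ units, with offsets $o=0,\ q^2+1,\ 2(q^2+1),\dots$. For each offset $o$, declare the following positions to be *tips*, as far as they are smaller than $N$:

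- the *main tip* $o+q+1$;
- the positions $o+3q+j(q-1)+1$, for $1\le j\le q-2$.

For each tip $t$, add the edge between $t-1$ and $t+1$. No two tips are consecutive, so the resulting graph $R$ is a minor of a triangle-path. We show that the $n$ main tips form a minimal blocking set.

Consider three ways to delete $q+1$ vertices for a unit, where $j$ ranges over $0,\dots,q-2$:

- (A) the main tip, $o+q$, and all $o+2q+1+jq$;
- (B) the main tip, $o+q+2$, and all $o+2q+2+jq$;
- (T) $o+q$, $o+q+2$, and all $o+2q+2+jq$.

None of these vertices is a tip, except for the main tip. Use (T) in one unit, (A) in all earlier units and (B) in all later ones, omitting the position $N+1$. Every remaining component has fewer than $q$ vertices. So for each main tip there is a solution of size $n(q+1)-1$ that contains all other main tips.

On the other hand, deleting all main tips leaves a graph with a spanning path on $nq^2$ vertices. A solution containing all of them therefore has size at least $n(q+1)$.

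It remains to show that $\mathrm{opt}(R)\ge n(q+1)-1$. The closed neighborhood of a tip is contained in that of each of its neighbors. Hence a tip in a solution can be exchanged for an undeleted neighbor, or dropped if there is none. So some minimum solution contains no tip.

List its vertices as $p_1<p_2<\cdots$, preceded by $p_0=0$ and followed by $N+1$. Then $p_{k+1}\le p_k+q$, and no $p_k$ is a tip. If $p_k\le o+1$ for an offset $o$, we obtain successively
$$p_{k+1}\le o+q,\qquad p_{k+2}\le o+2q,\qquad p_{k+3+j}\le o+3q+j(q-1)\quad(0\le j\le q-2),$$
as long as these bounds are at most $N$. The last bound is one more than the next offset. By induction over the units, $p_k\le N$ for all $k\le n(q+1)-1$. Thus the solution has at least $n(q+1)-1$ vertices, and Lemma 7 applies. ∎

## 4 A polynomial kernelization

A *chain* consists of disjoint connected graphs $L_1,\dots,L_m$, its *limbs*, together with a path $v_1,\dots,v_m$, its *spine*, where $v_i\in L_i$. It has no other edges. For an interval $J$ of indices, $R[J]$ denotes the subchain formed by the limbs in $J$.

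The *chain-depth* of the empty graph is $0$, and that of a disconnected graph is the maximum over its components. For a connected graph it is one more than the least chain-depth obtained by deleting the spine of a representation as a chain. Graphs of chain-depth $d$ have treewidth at most $d$. A spine is determined by its ends, so for fixed $d$ suitable spines can be found in polynomial time.

Until the proof of Theorem 1, we assume that $G-X$ has bounded chain-depth and that $\beta(R)\le\beta$ for all its induced subgraphs $R$, where $\beta$ is a constant.

### 4.1 Reducing the number of components

A subgraph-minimal graph outside $\mathcal H$ is connected, and is either $P_q$ or contains no $P_q$. It also has bounded degree; for minors this follows from [10, Proposition 1]. So there is a constant $h$ such that $\mathcal H$ is defined by forbidden subgraphs on at most $h$ vertices.

For a set $Y$ of labels, the *$Y$-trace* of a $K$-graph is the set of its subgraphs on at most $h$ vertices that use only links to $Y$. These subgraphs are taken up to isomorphisms fixing $Y$. Two graphs that are linked only to $Y$ and have the same $Y$-trace can be exchanged without affecting membership in $\mathcal H$. In particular, if both are connected, a template contains both or neither.

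A *test* consists of a set $Y\subseteq X$ with $|Y|\le\beta$ and a set of $Y$-traces. A solution of an induced subgraph of $G-X$ *passes* the test if each remaining component has one of these traces. There are $|X|^{O(1)}$ tests. Passing is expressible in monadic second-order logic. So we can compute $\mathrm{opt}$, and decide whether some minimum solution passes a given test, in polynomial time [1].

For a template, with links going to vertices of $X$, Lemma 6 can now be restated as follows.

> $(*)$ If there is no good minimum solution, then some test is passed by every good set but by no minimum solution.

The test in $(*)$ depends only on the template and on the set $Y$.

**Lemma 10.** *There is a number $\Lambda=|X|^{O(1)}$ with the following property. Let $G'$ arise from $G$ by deleting some edges between $X$ and $G-X$, and let $S$ be a minimum solution of $G'$. Call a component of $G-X-S$* unaffected *if it is incident with no deleted edge. Regard subgraphs of $G-X$ as $(G'-S)$-graphs whose links are their edges in $G$ to $X\setminus S$. Then there is a template $\mathcal A$ such that:*

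1. *at most $\Lambda$ unaffected components of $G-X-S$ lie outside $\mathcal A$;*
2. *if $S'\cap X=S\cap X$, and every component of $G-X-S'$ is in $\mathcal A$ or is an unaffected component of $G-X-S$, then $S'$ is a solution of $G$.*

*Moreover, $|S\setminus X|\le\mathrm{opt}(G-X)+|X|$.*

*Proof.* Let $K=G'-S$. For $Y\subseteq X\setminus S$ with $|Y|\le q$, call a $Y$-trace *frequent* if at least $h$ components of $K-X$ have it. Consider all connected graphs that are linked only to such a set $Y$ and have a frequent $Y$-trace.

This family is safe. Indeed, a forbidden subgraph has at most $h$ vertices, so its parts in added copies can be moved to distinct, otherwise unused components of $K-X$. Extend the family to a template $\mathcal A$.

Copies of a connected graph linked to $q$ labels create a $P_q$, so the trace of such a graph on these $q$ labels is not frequent. Hence each unaffected component outside $\mathcal A$ has an infrequent trace on some set of at most $q$ labels. This proves (1).

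In (2), the graph $G-S'$ is isomorphic to a subgraph of $K$ with members of $\mathcal A$ added. The last assertion holds because $X$ together with a minimum solution of $G-X$ is a solution of $G'$. ∎

**Lemma 11.** *In polynomial time we can delete components of $G-X$, and adjust $\ell$, to obtain an equivalent instance in which $G-X$ has $|X|^{O(1)}$ components.*

*Proof.* For each test, consider the components that have no minimum solution passing it. Mark $\Lambda+|X|+1$ of them, or all of them if there are fewer. Let $C$ be an unmarked component, and obtain $G'$ by deleting all edges between $C$ and $X$. Take $S$ and $\mathcal A$ as in Lemma 10.

Suppose $C$ has no good minimum solution. By $(*)$, there are $\Lambda+|X|+1$ marked components with no good minimum solution. The restriction of $S$ is minimum on all but at most $|X|$ of them, which contradicts Lemma 10(1).

So we can replace $S\cap C$ by a good minimum solution. By Lemma 10(2), $\mathrm{opt}(G)=\mathrm{opt}(G')$. We may therefore delete $C$, decrease $\ell$ by $\mathrm{opt}(C)$, and repeat. ∎

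### 4.2 Few limbs suffice to block a chain

Let $R$ be a chain with links and a template. Let $b(i)=\mathrm{opt}(L_i-v_i)$, and let $b^*(i)$ be the least size of a good set in $L_i-v_i$. A *cut* of $S$ is an index $i$ with $v_i\in S$. Every solution has a cut among any $q$ consecutive indices.

Call an interval $J$ *feasible* if $R[J]$ has a good set of size $\sum_{i\in J}b^*(i)$. Subintervals of feasible intervals are feasible, and a feasible interval has fewer than $q$ indices.

A good set has at least $b^*(i)$ vertices in $L_i$. It has more at each of its cuts, and at some index of each infeasible interval. Conversely, cutting at any set of indices that meets all infeasible intervals yields a good set. Hence the least size of a good set is
$$\sum_i b^*(i)+\mu,\tag{1}$$
where $\mu$ is the least number of indices meeting all infeasible intervals.

**Lemma 12.** *Let $R$ be a chain with $\beta(R)\le\beta$ and no good minimum solution. Then there is a set $I$ of at most $c:=q\beta+2$ indices such that $R$ still has none after the links of all limbs outside $I$ are removed.*

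*Proof.* Take an inclusion-minimal such $I$ and remove the other links. Suppose $|I|>c$. For each $i\in I$, let $S_i$ be a minimum solution that becomes good when the links of $L_i$ are removed. Call $i\in I$ *inner* if it is neither the first nor the last element of $I$.

**Claim 12.1.** *Every inner $i$ is a cut of a good set of size at most $\mathrm{opt}(R)+1$.*

A minimum solution has at most $b(i)+1$ vertices in $L_i$, since otherwise cutting at $i$ would be cheaper. If it has exactly $b(i)+1$, then for the same reason its restrictions to the subchains left and right of $i$ are minimum.

Choose $i^-<i<i^+$ in $I$. Both $S_{i^-}$ and $S_{i^+}$ are good on $L_i$, so $b^*(i)\le b(i)+1$.

- If $b^*(i)=b(i)$, use $S_i$ outside $L_i$.
- Otherwise, both $S_{i^-}$ and $S_{i^+}$ have $b(i)+1$ vertices in $L_i$. Use $S_{i^+}$ to the left of $i$ and $S_{i^-}$ to the right.

In both cases add $v_i$ and a smallest good set of $L_i-v_i$. This proves the claim. ⌟

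So (1) equals $\mathrm{opt}(R)+1$, and each inner index belongs to a set of $\mu$ indices meeting all infeasible intervals.

Put $x_0=0$, and let $x_k$ be least such that $(x_{k-1},x_k]$ is infeasible. Put $y_{\mu+1}=m+1$, and let $y_k$ be greatest such that $[y_k,y_{k+1})$ is infeasible. These greedy procedures produce two smallest hitting sets, $\{x_1,\dots,x_\mu\}$ and $\{y_1,\dots,y_\mu\}$.

The $k$-th element of any smallest hitting set lies in both $(x_{k-1},x_k]$ and $[y_k,y_{k+1})$. Consequently
$$x_{k-1}<y_k\le x_k<y_{k+1},$$
and every inner index lies in one of the disjoint intervals $T_k=[y_k,x_k]$. Each $T_k$ has at most $q$ indices.

Give an inner index the color $k$ if it lies in $T_k$. Give the first and last elements of $I$ the colors of their neighbors in $I$. More than $\beta$ colors occur. In an interval that meets at most one $T_k$, all elements of $I$ have the same color. This applies to all intervals of the forms
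$$(x_{k-1},x_k],\qquad [y_k,y_{k+1}),\qquad (x_{k-1},y_{k+1}).\tag{2}$$

We now make the colors independent. Let $K'$ consist of a disjoint copy $K_k$ of $K$ for each color $k$, and redirect the links of each limb to the copy of its color. The copies of $\mathcal A$ together form a safe family. Extend it to a template $\mathcal A'$. By maximality of $\mathcal A$, a connected graph linked to only one $K_k$ is in $\mathcal A'$ exactly when it is in the corresponding copy of $\mathcal A$.

Thus goodness is unchanged on each limb and on each interval in (2). The $\mu$ disjoint intervals $(x_{k-1},x_k]$ remain infeasible, so there is still no good minimum solution. By Lemma 6, this remains true when we keep only the links to some $\beta$ labels. In particular, it remains true after we remove all links of some color $k$.

Take an inner index $i\in T_k$, and define $S$ as follows.

- On $[1,x_{k-1}]$, use a smallest good set with cuts $x_1,\dots,x_{k-1}$.
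- On $(x_{k-1},y_{k+1})$, use $S_i$.
- On $[y_{k+1},m]$, use a smallest good set with cuts $y_{k+1},\dots,y_\mu$.

The two outer ranges contain $k-1$ and $\mu-k$ disjoint infeasible intervals, respectively, so the prescribed cuts are optimal there. The set $S_i$ is good on both outer ranges. Hence $|S|\le|S_i|$.

Each component in an outer range lies within an interval from (2), and so belongs to $\mathcal A'$. The components in the middle range have no links left. So $S$ is a good minimum solution, a contradiction. ∎

### 4.3 Finding an irrelevant limb

A limb in $G-X$ is *linked* if it has a neighbor in $X$.

**Lemma 13.** *There is a bound $|X|^{O(1)}$ with the following property. If a component $R$ of $G-X$, given as a chain, has more linked limbs than this bound, then we can find in polynomial time a linked limb whose edges to $X$ can be deleted without changing $\mathrm{opt}(G)$.*

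*Proof.* Let $T$ be the number of partial maps from $\{0,\dots,q-1\}$ to tests. Put
$$w=4(c+1),\qquad M=2\Lambda+q(|X|+1)+4,\qquad D=TM+1.$$
Define $N_q=2Mw+1$, $N_j=D(N_{j+1}+8)$ for $0\le j<q$, and $N=N_0+4$. All these numbers are polynomial in $|X|$. We assume that $R$ has at least $qN^q$ linked limbs.

**A homogeneous interval.** Call an interval *free* if it is feasible when all links are ignored. Let $g(p)$ be the least $p'>p$ such that $(p,p']$ is not free. For this definition only, extend the spine in both directions by single-vertex limbs. The map $g$ is nondecreasing, and $p<g(p)\le p+q$.

The *orbit* of $p$ is $p,g(p),g^2(p),\dots$. For an orbit starting before an interval, its *exit* is its first element after the interval. The *rank* of the interval is the number of distinct exits. Ranks lie in $\{1,\dots,q\}$, and passing to a subinterval cannot decrease the rank.

Start with an interval containing $qN^q$ linked limbs. Split it into $N$ intervals with equally many linked limbs, and repeat inside one of greater rank if there is one. After at most $q$ splits we have an interval $J$ divided into $N$ *segments*. Each segment has at least $q$ linked limbs and the same rank $\rho$ as $J$. Redefine $g(p)=p+q$ for positions after $J$.

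The orbits starting before $J$ have $\rho$ exits from the first segment and $\rho$ exits from $J$. So after the first segment they form $\rho$ disjoint orbits. List the positions of these orbits as $Z=\{z_1<z_2<\cdots\}$. Since $g$ is nondecreasing, $g(z_n)=z_{n+\rho}$. These orbits supply all $\rho$ exits of every segment, which gives:

> (H) If an entire segment lies strictly between $p$ and $g^k(p)$, then $g^k(p)\in Z$.

For each $p$ whose orbit meets $Z$, define its *height* by $\mathrm{ht}(p)=n-k\rho$, where $g^k(p)=z_n$. This covers all positions of $J$ before the last segment. Height is nondecreasing, $\mathrm{ht}(g(p))=\mathrm{ht}(p)+\rho$, and $\mathrm{ht}(z_n)=n$. In particular, positions at distance at least $q$ have different heights.

Let $J_0$ be $J$ without its first two and last two segments. A *run* is a sequence of consecutive segments in $J_0$.

**Payments and levels.** A solution $S$ makes $|S\cap L_i|-b(i)$ *payments* at index $i$. It makes at least one at each cut. Number the payments consecutively, with positions $p_n\le p_{n+1}$; we are free to shift the numbering.

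The interval between consecutive payments is free, so $p_{n+1}\le g(p_n)$. Hence the *level* $\mathrm{ht}(p_n)-n\rho$ is nonincreasing in $n$. We call its residue modulo $\rho$ the *class* of the payment. We use two facts about the subchain strictly between positions $p<p'$.

- If $p'\le g^k(p)$, it has a solution with at most $k-1$ payments, obtained by cutting along the orbit.
- If $\mathrm{ht}(p')=\mathrm{ht}(p)+k\rho$, every solution of it has at least $k-1$ payments.

For each class $\kappa$, choose $z_a$ in the second segment and $z_{a'}$ in the second-to-last segment with $a\equiv a'\equiv\kappa\pmod\rho$. Let $R_\kappa$ be the subchain strictly between them. Cutting along the orbit of $z_a$ gives a minimum solution of $R_\kappa$. By the two facts, every minimum solution of $R_\kappa$ has constant level, of class $\kappa$.

**Claim 13.1.** *Let two solutions $A$ and $B$ have the same constant level on a run of four segments. Let $a$ be a cut of $A$ in the first segment and $b$ a cut of $B$ in the last, with payment numbers $n$ and $n'$. Then the subchain $R[(a,b)]$ has a solution with $n'-n-1$ payments.*

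Let $p$ be the position of a payment of $B$ in the first segment, with number $j$. Then $u'=g^{n'-j}(p)\ge b$. Both $u'$ and $u=g^{n'-n}(a)$ have the same height as $b$. They are thus at distance less than $q$ from $b$, and lie after the second segment of the run. By (H), both belong to $Z$. Therefore $u=u'\ge b$, and the two facts above apply. ⌟

We call this a *switch* from $A$ to $B$. It preserves the numbering of the payments.

**Claim 13.2.** *Fix a template and links. Let $A$ and $B$ have the same constant level on a run $U$ of $w$ segments, and suppose both are good on $R[U]$. Define $a,b,n,n'$ as above, using the first and last segments of $U$. Then $R[(a,b)]$ has a good set with $n'-n-1$ payments.*

Divide $U$ into $c+1$ groups of four segments. For each group, follow $A$ up to the group, switch inside it, and then follow $B$. This gives a minimum solution of $R[(a,b)]$ that is good once the links of that group are removed. Any $c$ indices miss some group. By Lemma 12, there is a good minimum solution. ⌟

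**Choosing the limb.** The *core* of a run is the run without its first four and last four segments. A run $P$ *exhibits* a partial map $\varphi$ from classes to tests if the following holds for each $\kappa$ in the domain of $\varphi$: when $R_\kappa$ keeps only its edges to $X$ from limbs in the core of $P$, no minimum solution of $R_\kappa$ passes $\varphi(\kappa)$.

For $j=0,\dots,q-1$, split $J_j$ into $D$ *parts* of $N_{j+1}+8$ segments each. For each $\varphi$, mark the first $M$ parts that exhibit it, or all of them if there are fewer. Choose an unmarked part, and let $J_{j+1}$ be its core. Finally, let $L_x$ be a linked limb in the middle segment of $J_q$. All of this takes polynomial time.

**Correctness.** Obtain $G'$ by deleting the edges between $L_x$ and $X$. Take $S$ and $\mathcal A$ as in Lemma 10. We construct a solution of $G$ of size at most $|S|$.

First, the level of $S$ drops by at most $q(|X|+1)$ on $J_0$. To see this, let $p_n$ and $p_{n'}$ be its first and last payments there, and let $k$ be least with $g^k(p_n)\ge p_{n'}$. We obtain a solution of $R$ by cutting at the payment positions of $S$, but replacing the payments between these two by $k-1$ cuts along the orbit. Since $|S\cap R|\le\mathrm{opt}(R)+|X|$, we have $n'-n-k\le|X|$. Also $\mathrm{ht}(p_{n'})\ge\mathrm{ht}(p_n)+(k-1)\rho$. So the drop is at most $(n'-n-k+1)\rho\le q(|X|+1)$.

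Call a segment of $J_0$ *disturbed* if it meets a component of $R-S$ outside $\mathcal A$, or if the level of $S$ drops at a payment in it. Each component of $R-S$ meets at most two segments, and the components meeting $L_x$ lie within three segments. By Lemma 10(1), fewer than $M$ segments are disturbed.

A run without disturbed segments is *calm*. On a calm run, $S$ is good and has constant level, and hence a well-defined class. Let $\Omega_j$ be the set of classes of calm runs of $w$ segments in $J_j$ to the left of $x$. The interval $J_q$ has $Mw$ segments on each side of its middle segment. Therefore $\Omega_0\supseteq\dots\supseteq\Omega_q\ne\emptyset$. Choose $j<q$ with $\Omega_j=\Omega_{j+1}$.

**Claim 13.3.** *For some $\kappa\in\Omega_j$, the chain $R_\kappa$ has a minimum solution $W$ that is good when only the links of limbs in $J_{j+1}$ are kept.*

Suppose not. By $(*)$, each $\kappa\in\Omega_j$ gives a test $\varphi(\kappa)$ that is passed by all good sets, and the part with core $J_{j+1}$ exhibits $\varphi$. This part is unmarked, so $M$ parts to its left in $J_j$ also exhibit $\varphi$. One of them, say $P$, is calm. Its class $\kappa$ belongs to $\Omega_j$.

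Start with the solution of $R_\kappa$ that cuts along the orbit, numbered to have the level of $S$ on $P$. Switch to $S$ in the first four segments of $P$, and switch back in the last four. The result is a minimum solution of $R_\kappa$ whose components meeting the core of $P$ are components of $R-S$. It is good when only the links in this core are kept, so it passes $\varphi(\kappa)$. This contradicts that $P$ exhibits $\varphi$. ⌟

As $\kappa\in\Omega_{j+1}$, there is a calm run $U$ of $w$ segments and class $\kappa$ in $J_{j+1}$, to the left of $x$. Let $\lambda$ be the level of $S$ on $U$, and number the payments of $W$ so that $W$ also has level $\lambda$. Choose a calm run $U'$ of $w$ segments in $J_q$ to the right of $x$. The level $\lambda'$ of $S$ on $U'$ satisfies $\lambda'\le\lambda$.

Construct $S'$ by following $S$ up to $U$, passing to $W$ by Claim 13.2, and then returning to $S$ as follows.

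- If $\lambda'=\lambda$, apply Claim 13.2 again on $U'$.
- If $\lambda'<\lambda$, take a cut $b'$ of $S$ in $U'$, with payment number $n'$. Use $W$ strictly before $b'$, and $S$ from $b'$ onwards. A payment of $W$ before $b'$ has height at most $\mathrm{ht}(b')=\lambda'+n'\rho<\lambda+n'\rho$. Its number is therefore smaller than $n'$.

Outside $R$, let $S'$ agree with $S$. In both cases $|S'|\le|S|$. The replaced range lies between two cuts of $S$, contains $x$, and leaves only components in $\mathcal A$. All other components are unaffected components of $G-X-S$. By Lemma 10(2), $S'$ is a solution of $G$. ∎

### 4.4 The kernel

**Lemma 14.** *For fixed $d$ and $\beta$ there is a polynomial kernel for instances in which $G-X$ has chain-depth at most $d$ and all its induced subgraphs have blocking number at most $\beta$. The output is an instance whose modulator is its whole vertex set.*

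*Proof.* We use induction on $d$. The case $d=0$ is immediate. For $d\ge1$, apply Lemma 11. In each remaining component, choose a spine whose deletion leaves chain-depth at most $d-1$, and apply Lemma 13 exhaustively. Now only $|X|^{O(1)}$ limbs are linked. Add their spine vertices to $X$.

Each maximal subchain $P$ of unlinked limbs has at most two neighbors, and these now lie in $X$. We shrink $P$ by protrusion replacement [2], as follows. For $e\in\{0,1\}$, record which traces on these neighbors can be left by a solution of $P$ of size $\mathrm{opt}(P)+e$. Larger solutions are unnecessary, because one can delete both neighbors and a minimum solution of $P$ instead.

There are boundedly many such records. Replace $P$ by a fixed graph $P'$ with the same record, add $\mathrm{opt}(P')-\mathrm{opt}(P)$ to $\ell$, and put $V(P')$ into $X$. This preserves the answer.

The new modulator has polynomial size. Outside it there remain only the graphs $L_i-v_i$ of the linked limbs, so the induction hypothesis applies. ∎

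*Proof of Theorem 1.* Necessity is Theorem 2. Suppose that $\beta(\mathcal C)$ is finite.

If $\mathcal C$ contains all triangle-paths, then $\mathcal C^\circ$ contains all their minors. In case (a), Lemma 9 and Proposition 3(2) therefore show that $\mathcal C$ has bounded bridge-depth. So we may assume (b). If $q=2$, the problem is Vertex Cover and Proposition 3(3) applies. Let $q\ge3$.

By Lemma 8, $\mathcal C$ excludes a forest, so its members have pathwidth at most some constant $p$ [16]. A tree of positive pathwidth contains a path whose deletion lowers the pathwidth: take a path that meets the first and last bags of an optimal path decomposition. Thus the tree $T$ in Proposition 3(1) can be removed by $p+1$ rounds of deleting spines. It follows that $\mathcal C$ has bounded chain-depth.

It remains to pass from $\mathcal C$ to $\mathcal C^\circ$. The class $\mathcal C$ has finitely many forbidden minors [17]. A graph belongs to $\mathcal C^\circ$ if, for each forbidden minor $O$, it excludes some component of $O$ as a minor.

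Fix $O$ and a rooted tree decomposition of $G-X$ of bounded width. Repeatedly choose a lowest node whose subtree contains, among the vertices not yet discarded, a model of a component of $O$ not yet found. Record its bag, and discard the vertices of the subtree. The models found are disjoint, so some component of $O$ is never found. By the choice of lowest nodes, this component is not a minor of $G-X$ once the recorded bags are deleted.

Doing this for every $O$ adds a bounded number of vertices to $X$ and ensures that $G-X\in\mathcal C^\circ$. This class is closed under subgraphs, so Lemma 14 gives the kernel. ∎

## 5 Conclusion

A finite blocking number is necessary for a polynomial kernel for every family of connected forbidden minors. It is also sufficient for all minor-closed classes when a smallest forbidden graph is a path, and for classes of bounded bridge-depth when any forbidden graph is a path.

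Two cases remain outside our proof. The first is that $\mathcal F$ contains a path as well as a smaller graph, and $\mathcal C$ contains all triangle-paths; Treedepth-$\eta$ Deletion is an example. Here Lemma 12 would have to be extended to spines that pass through biconnected pieces. The second is that $\mathcal F$ contains no path, so that a component left by a solution can run along an entire spine. We do not know whether $\beta$ is the right criterion in either case.

Theorem 2 rules out ordinary kernels only. It would be interesting to know whether the intractable cases of Theorem 1 are all $\mathsf{MK[2]}$-hard, as are the cases treated in [9]. This would give evidence against polynomial Turing kernels for them as well.
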